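\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand\phi{\varphi}
\newcommand\bk{{\mathbf k}}
\newcommand\Q{{\mathbf Q}}
\newcommand\D{{\mathbf D}_{\bar\alpha}}
\newcommand\K{K_{\bar\alpha}}
\newcommand\HH{{\mathcal H}_{\bar\alpha}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Ad{Ad}

\title[Rigidity of the $p$-adic hyperbolic discs]{Rigidity of the $p$-adic
hyperbolic discs: a short proof along a horocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

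In \cite{guilloux}, Guilloux built analogues of Klein's disc over a
non-archimedean local field $\bk$. Certain pairs of points of such a disc, those
spanning a \emph{long line}, have a cross-ratio, called their multiplicative
Hilbert distance. His paper culminates in a rigidity theorem
\cite[Theorem 6.2]{guilloux}: a transformation of the disc which preserves this
distance comes from $\PGL(2,\bk)$. We give here a short proof of that theorem,
for all the discs and in every residual characteristic. The transformation is
not assumed to be bijective or continuous.

Two things make the problem harder than the real one. The distance is not
defined for all pairs, and it determines the scalar product of two normalized
vectors only up to sign. We deal with both by letting a point escape to infinity
along a horocycle. Its distance to any given point is eventually defined, and the
signs become constant on a subsequence. The rest is linear algebra.

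The only earlier proof we know is the original one; the later works
\cite{fgw,fp} develop Hilbert geometry over the complex numbers and over ordered
valued fields. That proof uses the transitivity of $\PGL(2,\bk)$ on flags and on
equidistant pairs, a parametrization of circles, and a computation of their
intersections. None of these is needed below. This also repairs the argument,
because two circles may have more than two common points (see the annex).

Recovering a map from scalar products known up to sign is a problem of Wigner
type. Moln\'ar \cite[Theorem 3]{molnar} solves it over algebraically closed
fields when the hypothesis holds for all pairs of non-isotropic lines, which
does not cover our situation. Comparing the map with a linear one built on a
basis, and then testing against reference points, is a standard plan: see
Geh\'er \cite{geher}. Reference points appear in \cite{guilloux} too. The
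pigeonhole argument which recovers one vector up to sign comes from real phase
retrieval, as in Balan, Casazza and Edidin \cite[Section 2]{bce}. What we add is
the use of reference points going to infinity. From \cite{guilloux} we take only
the definitions.

\tableofcontents

\section{From the disc to a hyperboloid}

This section recalls the definitions and expresses them on a level set of a
quadratic form, as one does for the real hyperbolic plane.

\subsection{The disc and its group}

Let $\bk$ be a non-archimedean local field of characteristic different from $2$.
Fix $\alpha\in\bk^*$ such that $-\alpha$ is not a square, and put
$\bar\alpha=\alpha(\bk^*)^2$. Let $\K$ be the norm group of
$\bk(\sqrt{-\alpha})$, that is, the group of non-zero values of
$r^2+\alpha t^2$. For $v=(x,y,z)$ and $v'=(x',y',z')$ in $\bk^3$, set
$$Q(v)=xz-y^2,\qquad B(v,v')=xz'+x'z-2yy'.$$
The form $B$ is non-degenerate and $B(v,v)=2Q(v)$. We also view $v$ as the
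symmetric matrix $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$.
We use three textbook results, which already underlie the construction of the
discs.

\begin{fact}[{\cite[\S 63]{omeara}}]\label{fact:squares}
The subgroup $(\bk^*)^2$ is open in $\bk^*$.
\end{fact}

\begin{fact}[{\cite[\S 63]{omeara}}]\label{fact:norms}
The norm group of a quadratic extension of $\bk$ has index $2$ in $\bk^*$, and
it determines the extension.
\end{fact}

\begin{fact}[{\cite[Chapter III, \S 3]{lam}}]\label{fact:adjoint}
The adjoint representation, written here as
$\Ad(\gamma)v=\gamma\,v\,{}^t\gamma/\det\gamma$, is an isomorphism from
$\PGL(2,\bk)$ onto $\SO(Q)$.
\end{fact}

\begin{definition}
Let $\HH$ be the set of $v=(x,y,z)\in\bk^3$ such that the binary form
$$B\bigl(v,(s^2,st,t^2)\bigr)=zs^2-2yst+xt^2$$
takes its values in $\K$ for all $(s,t)\neq(0,0)$. The \emph{hyperbolic disc} is
$\D=\HH/\K$.
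\end{definition}

For $\gamma\in\GL(2,\bk)$, replacing $v$ by
$\gamma\,v\,{}^t\gamma=\det(\gamma)\Ad(\gamma)v$ is a linear change of variables
in this binary form, so it preserves $\HH$. Scalar matrices act by squares,
which lie in $\K$. This defines the action of $\PGL(2,\bk)$ on $\D$.

We start with an explicit version of the duality theorem of \cite{guilloux}.

\begin{lemma}\label{lem:disc}
A vector $v=(x,y,z)$ lies in $\HH$ if and only if $z\in\K$ and
$Q(v)\in\bar\alpha$.
\end{lemma}

\begin{proof}
Taking $(s,t)=(1,0)$ shows that $z\in\K$ is necessary, so assume it. We have
$$z\,(zs^2-2yst+xt^2)=(zs-yt)^2+Q(v)t^2.$$
Hence $v\in\HH$ if and only if $r^2+Q(v)t^2\in\K$ for all $(r,t)\neq(0,0)$. This
says that $-Q(v)$ is not a square and that the norm group of
$\bk(\sqrt{-Q(v)})$ is contained in $\K$. By Fact \ref{fact:norms}, it is
equivalent to $Q(v)\in\bar\alpha$.
\end{proof}

Consider now the hyperboloid
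$$X=\{v\in\bk^3 : Q(v)=\alpha\}.$$
Every $v=(x,y,z)\in X$ has $z\neq0$, since $-\alpha$ is not a square. By the
lemma, $\HH$ and $X$ meet the same lines through the origin, and each of these
lines meets $\HH$ in one $\K$-orbit and $X$ in one pair $\pm v$. So we may
identify
$$\D=X/\{\pm1\}.$$
We write $[v]$ for the point of $\D$ given by $v\in X$. The action of
$\PGL(2,\bk)$ becomes $\gamma\cdot[v]=[\Ad(\gamma)v]$.

\subsection{The distance, read on the bilinear form}

\begin{definition}
Two distinct points $[v]$ and $[w]$ of $\D$ \emph{span a long line} if the plane
$\bk v+\bk w$ contains exactly two isotropic lines $\bk a$ and $\bk a'$. Their
\emph{multiplicative distance} is then $\{\lambda,\lambda^{-1}\}$, where
$$\lambda=\frac{\phi(w)}{\phi(v)}\,\frac{\phi'(v)}{\phi'(w)},
\qquad \phi=B(a,\cdot),\quad \phi'=B(a',\cdot).$$
\end{definition}

The number $\lambda$ does not change when $v$, $w$, $a$ or $a'$ is rescaled.

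\begin{lemma}\label{lem:distance}
Let $v,w\in X$.
\begin{enumerate}
\item[(i)] If $|B(v,w)|$ exceeds a constant depending only on $\bk$ and
$\alpha$, then $[v]$ and $[w]$ span a long line.
\item[(ii)] If $[v]$ and $[w]$ span a long line and are at multiplicative
distance $\{\lambda,\lambda^{-1}\}$, then
$B(v,w)^2=\alpha^2(\lambda+2+\lambda^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=B(v,w)$. We may assume $w\neq\pm v$, as otherwise $b=\pm2\alpha$. The
isotropic lines of $\bk v+\bk w$ correspond to the roots $s\in\bk$ of
$$Q(w-sv)=\alpha s^2-bs+\alpha.$$
For $|b|$ large, the discriminant $b^2(1-4\alpha^2/b^2)$ is a non-zero square by
Fact \ref{fact:squares}. This gives (i).

In (ii) there are two distinct roots $s$ and $s^{-1}$, and $b=\alpha(s+s^{-1})$.
The form $\phi=B(w-sv,\cdot)$ vanishes at the isotropic vector $w-sv$, so
$\phi(w)=s\phi(v)$, with $\phi(v)=\alpha(s^{-1}-s)\neq0$. Likewise
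$\phi'(w)=s^{-1}\phi'(v)\neq 0$. Thus $\lambda=s^2$, and the formula follows.
\end{proof}

\section{Rigidity, seen from a horocycle}

We now state the theorem and reduce it to a statement about maps of $X$.

\begin{definition}
A map $T:\D\to\D$ is an \emph{automorphism} if, whenever two points span a long
line, their images span a long line and have the same multiplicative distance.
\end{definition}

Elements of $\PGL(2,\bk)$ act by automorphisms, because $\Ad(\gamma)$ preserves
$Q$ and $B$. Guilloux's theorem is the converse.

\begin{theorem}\label{the:main}
Every automorphism $T$ of $\D$ is projective: there is a unique
$\gamma\in\PGL(2,\bk)$ such that $T$ is induced by $\det(\gamma)\Ad(\gamma)$.
\end{theorem}

It will follow at once from the next proposition, in which each sign may depend
on the vectors involved.

\begin{proposition}\label{prop:signs}
Let $f:X\to X$ be a map and $R$ a real number such that
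$$B(f(v),f(w))=\pm B(v,w)\quad\text{whenever } |B(v,w)|>R.$$
Then there is $g\in\SO(Q)$ such that $f(v)=\pm gv$ for all $v\in X$.
\end{proposition}

\begin{proof}
\emph{Going to infinity.} Fix $t\in\bk$ with $|t|>1$, and consider
$$u_n=(t^{2n}+\alpha,\;t^n,\;1)\in X,\qquad n\geq1.$$
These points lie on the horocycle $X\cap\{z=1\}$. Any three of them form a basis
of $\bk^3$, by Vandermonde's determinant. For $v=(x,y,z)\in X$, the number
$$B(v,u_n)=zt^{2n}-2yt^n+x+\alpha z$$
tends to infinity, because $z\neq0$. So, for each $v\in X$,
\begin{equation}\label{eq:sign}
B(f(v),f(u_n))=\pm B(v,u_n)\quad\text{for all large } n.
\end{equation}

\emph{A linear map.} Choose a basis $e_1,e_2,e_3$ of $\bk^3$ inside $X$, and
apply \eqref{eq:sign} to these three vectors. Some triple of signs
$(\epsilon_1,\epsilon_2,\epsilon_3)$ occurs for all $n$ in an infinite set $I$.
Define a linear map $g$ by $ge_i=\epsilon_if(e_i)$. Then
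\begin{equation}\label{eq:linear}
B(gv,f(u_n))=B(v,u_n)\quad\text{for all } v\in\bk^3 \text{ and } n\in I,
\end{equation}
since both sides are linear in $v$ and agree on the $e_i$. As $B$ is
non-degenerate, \eqref{eq:linear} shows that a linear relation among the
$f(u_n)$, $n\in I$, also holds among the $u_n$. Hence any three of these
$f(u_n)$ form a basis.

\emph{Comparing $f$ and $g$.} Let $v\in X$. By \eqref{eq:sign} and
\eqref{eq:linear},
$$B(f(v),f(u_n))=\pm B(gv,f(u_n))\quad\text{for all large } n\in I.$$
One sign $\epsilon$ occurs for three values of $n$. Then $f(v)-\epsilon gv$ is
orthogonal to a basis, so $f(v)=\epsilon gv$.

In particular, the quadratic form $Q\circ g-Q$ vanishes on $X$, hence on
$\bk^*X=Q^{-1}(\bar\alpha)$. This set is non-empty, and open by Fact
\ref{fact:squares}, so $Q\circ g=Q$. Replacing $g$ by $-g$ if necessary, we get
$g\in\SO(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
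For each $v\in X$, choose $f(v)\in X$ with $T[v]=[f(v)]$. By Lemma
\ref{lem:distance}, the map $f$ satisfies the hypothesis of Proposition
\ref{prop:signs}. So there is $g\in\SO(Q)$ with $T[v]=[gv]$ for all $v\in X$. By
Fact \ref{fact:adjoint} we have $g=\Ad(\gamma)$, and $T$ is the action of
$\gamma$.

For uniqueness, suppose that $g\in\SO(Q)$ satisfies $gv=\pm v$ on $X$. The sign
is the same for three of the $u_n$, so $g=\pm\mathrm{Id}$, and $\det g=1$ forces
$g=\mathrm{Id}$.
\end{proof}

\section*{Conclusion}

Only pairs of distant points entered the proof. By Lemma \ref{lem:distance}, the
theorem therefore holds for any map of $\D$ which preserves the multiplicative
distances $\{\lambda,\lambda^{-1}\}$ with $|\lambda+\lambda^{-1}|$ above some
bound. One may ask how much further the hypothesis can be weakened. In the
Euclidean plane one distance suffices, by the theorem of Beckman and Quarles
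\cite{bq}. Are finitely many multiplicative distances enough for the discs over
$\Q_p$?

\section*{Annex: two circles with three common points}

This annex is not used above. It shows that the signs in Proposition
\ref{prop:signs} cannot be ignored.

Lemma 6.3 of \cite{guilloux} asserts that two circles for the multiplicative
distance, whose centres span a long line, have at most two common points. Take
$\bk=\Q_7$ and $\alpha=1$. Since $-34\equiv1 \pmod 7$, there is $\theta\in\Q_7$
with $\theta^2=-34$. The vectors
$$v=(2,0,\tfrac12),\quad v'=(\tfrac12,0,2),\quad w_0=(1,0,1),\quad
w_\pm=\tfrac13(-5,\pm\theta,5)$$
lie in $X$ and give five distinct points of the disc. The points $[v]$ and
$[v']$ span the long line $y=0$, and
$$B(v,w_0)=B(v',w_0)=B(v,w_\pm)=\tfrac52,\qquad B(v',w_\pm)=-\tfrac52.$$
For each of these six pairs, the roots in the proof of Lemma \ref{lem:distance}
are $2,\frac12$ or $-2,-\frac12$. So the three points $[w_0]$, $[w_+]$ and
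$[w_-]$ are all at multiplicative distance $\{4,\frac14\}$ from both $[v]$ and
$[v']$.

\begin{thebibliography}{FGW18}

\bibitem[BCE06]{bce}
R.~Balan, P.~Casazza and D.~Edidin, \emph{On signal reconstruction without
phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356;
arXiv:math/0412411.

\bibitem[BQ53]{bq}
F.~S. Beckman and D.~A. Quarles, \emph{On isometries of Euclidean spaces}, Proc.
Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem[FGW18]{fgw}
E.~Falbel, A.~Guilloux and P.~Will, \emph{Hilbert metric, beyond convexity},
arXiv:1804.05317.

\bibitem[FP25]{fp}
X.~Flamm and A.~Parreau, \emph{Non-Archimedean Hilbert geometry and
degenerations of real Hilbert geometries}, arXiv:2503.22671.

\bibitem[Geh14]{geher}
Gy.~P. Geh\'er, \emph{An elementary proof for the non-bijective version of
Wigner's theorem}, Phys. Lett. A \textbf{378} (2014), 2054--2057.

\bibitem[Gui16]{guilloux}
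A.~Guilloux, \emph{Yet another $p$-adic hyperbolic disc: Hilbert distance for
$p$-adic fields}, Groups Geom. Dyn. \textbf{10} (2016), 9--43. Statements and
numbering refer to arXiv:1610.00959.

\bibitem[Lam05]{lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies
in Mathematics 67, Amer. Math. Soc., 2005.

\bibitem[Mol00]{molnar}
L.~Moln\'ar, \emph{A Wigner-type theorem on symmetry transformations in Banach
spaces}, arXiv:math/0011031.

\bibitem[O'M63]{omeara}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Grundlehren der
mathematischen Wissenschaften 117, Springer, 1963.

\end{thebibliography}

\end{document}
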